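# The exact maximum length of MDS algebraic geometry codes over square fields, and a power saving over all other fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duan and Han proved that an MDS algebraic geometry code of genus $g\ge2$ over $\mathbb F_q$ has length at most $20(g-1)\sqrt q$ once its dimension and codimension exceed about $2g\log q$. We fix $g$, let $q$ be large, and require only that the dimension and codimension exceed a constant. For $g\ge4$ we prove the sharp bound $(1+o(1))\sqrt q$, and we save a power of $q$ whenever $q$ is not a square. For $g\ge6$ we determine the maximum length exactly for every large square $q$. In particular it is at most $\sqrt q+2gq^{1/4}+3$, with equality infinitely often. Over prime fields we obtain the exponent $(g+1)/(4g-2)+\varepsilon$ for every $g\ge3$. The main tool is an inverse theorem for sumsets of points of a curve in its Jacobian, valid in every characteristic.

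## 1. Introduction

Let $X/\mathbb F_q$ be a smooth, projective, geometrically integral curve of genus $g\ge2$. Let $A\subseteq X(\mathbb F_q)$ have $n$ points, and let $G$ be a rational divisor with support disjoint from $A$. Evaluating $L(G)$ on $A$ gives an algebraic geometry (AG) code $C$ of length $n$ and some dimension $k$. Its *defect* is $n-k+1-d(C)$, where $d(C)$ is the minimum distance. The code is MDS if its defect is $0$, and NMDS if both $C$ and $C^\perp$ have defect $1$. The dual is an AG code on the same points, so for MDS and NMDS codes one may assume $k\le n/2$.

### Previous results

Chen, Hu and Ma [CHM] proved $n\le(1/2+o(1))q$ for MDS codes of fixed genus with $k\le n/2$ and $k/\log q\to\infty$. The best bounds known are those of Duan and Han [DH, Theorems 1.1 and 1.3]. Put $\delta=0$ for MDS codes and $\delta=1$ for NMDS codes. For $g\ge\delta+2$ and $g+2\le k\le n/2$ they prove

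$$n\le 33g\,q^{\frac12+\frac{1+\delta}{2g}}\qquad\text{if } k+\delta\ge2g,\tag{1}$$

$$n\le 20(g-1)\sqrt q\qquad\text{if } k\ge2(g+3+\delta)\log q+O(g).\tag{2}$$

In the other direction, for infinitely many square $q$ there are MDS codes (Hu and Ma [HM]) and NMDS codes [DH] of length $\sqrt q+2gq^{1/4}+1$, in every dimension $g+1\le k\le n-g$.

### New results

**Theorem A.** *Let $\delta\ge0$ and $g\ge2\delta+4$. Put*
$$\theta=\frac{2g+\delta}{5g-3}<\frac12,$$
*and let $0<\varepsilon<\frac12-\theta$. There are $k_0=O(g^2/\varepsilon^2)$ and $q_0=q_0(g,\varepsilon)$ with the following property. Let $C$ be an AG code of genus $g$ and defect at most $\delta$, with $q\ge q_0$ and $k_0\le k\le n/2$. If $n>q^{\theta+\varepsilon}$, then $q=r^2$ is a square, $X$ has a model $X_0$ over $\mathbb F_r$, and all but at most $q^{\theta+\varepsilon}$ points of $A$ lie in $X_0(\mathbb F_r)$.*

Hence $n\le(1+o(1))\sqrt q$ for all $q$, and $n\le q^{\theta+\varepsilon}$ for nonsquare $q$. This covers MDS codes of genus $g\ge4$ and NMDS codes of genus $g\ge6$. It replaces $20(g-1)$ in (2) by the optimal constant $1$, and it removes $\log q$ from the hypothesis.

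Let $N_g^{\rm hyp}(r)$ be the largest number of rational points on a hyperelliptic curve of genus $g$ over $\mathbb F_r$.

**Theorem B.** *Let $g\ge6$. There are $k_0=O(g^2)$ and $q_0(g)$ such that, for every square $q=r^2\ge q_0$, the maximum length of an MDS AG code of genus $g$ over $\mathbb F_q$ with $k_0\le k\le n-k_0$ is exactly*
$$N_g^{\rm hyp}(r)+2.$$
*Every such code with $n\ge r$ lies on a hyperelliptic curve. For all $q\ge q_0$, square or not, MDS AG codes of genus $g$ with $k_0\le k\le n-k_0$ satisfy $n\le\sqrt q+2gq^{1/4}+3$, and equality is attained for infinitely many $q$.*

**Theorem C.** *Let $\delta\ge0$, $g\ge\delta+3$ and $0<\varepsilon<1$. There is $k_0=O(g^2/\varepsilon^2)$ such that, for all sufficiently large primes $p$, every AG code over $\mathbb F_p$ of genus $g$ and defect at most $\delta$ with $k_0\le k\le n/2$ satisfies*
$$n\le p^{\frac{g+1+\delta}{4g-2}+\varepsilon}.$$

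The last result is elementary, but it applies in every genus. For $j>g$ it improves the exponent in (1).

**Theorem D.** *Let $\delta\ge0$ and $j\ge g\ge\delta+2$. Every AG code of genus $g$ and defect at most $\delta$, with $g+1\le k\le n/2$ and $k+\delta\ge2j$, satisfies*
$$n\ll_{g,j}q^{\frac12+\frac{1+\delta}{4j-2g}}.$$

These results concern fixed genus and large $q$. We do not improve [DH] for $k+\delta\le2g+1$. In the genera excluded from Theorem A, we improve (2) only where Theorem C applies. We do not claim that the exponents below $1/2$ are optimal.

### Method and credit

As in [CHM, DH], character sums on the Jacobian show that a small defect forces $A$ to have small iterated sumsets (§2). The new ingredient is an inverse theorem (§§3–4): if the sumsets are small, then many points of $A$ satisfy a low-degree relation with one of their Frobenius images. In §5 this relation becomes a descent of $X$ to $\mathbb F_{\sqrt q}$.

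The inverse theorem uses Stepanov's method. The extra "direction" variable in the auxiliary section, and Step 2 of the proof, are analogues of devices in Lewko's Szemerédi–Trotter theorem [Le] (see also [MX]). That argument needs degrees below the characteristic, and ours does not. Lemma 3 is in the spirit of Dyson's lemma, and the iteration of Frobenius in §5 is familiar from Rédei's work on lacunary polynomials. Section 6 follows Weil's study of intersections of theta divisors [We] and extends the construction of [HM].

### Conventions

Let $p$ be the characteristic and $\mathbb K=\overline{\mathbb F}_q$. Fix $P_0\in X(\mathbb F_q)$ and regard $X$ as a curve in its Jacobian $J$ via $x\mapsto[x-P_0]$. Let $\mathcal L$ be the line bundle of a theta divisor. Then $h^0(J,\mathcal L^d)=d^g$, and $\mathcal L$ has degree $g$ on every translate of $X$. We write $K_X$ for a canonical divisor and $hU$ for the $h$-fold sumset of $U$, with $0U=\{0\}$.

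Implied constants, and the meaning of "large", depend only on $g$ and the fixed parameters $j,h,\eta,\varepsilon$. They never depend on $p$, $q$ or $X$. The constants in the bounds for $k_0$ are absolute. Throughout,
$$\beta=\frac{g+1+\delta}{2}.$$

## 2. A small defect gives small sumsets

Let $q$ be large and $1\le e\le g-1$. By Weil's theorem, $|J(\mathbb F_q)|\asymp q^g$, and the number $a_e$ of effective rational divisors $E$ of degree $e$ is $\asymp q^e$. Moreover, every nontrivial character $\chi$ of $J(\mathbb F_q)$ satisfies
$$\Big|\sum_E\chi([E-eP_0])\Big|\le\binom{2g-2}{e}q^{e/2};$$
see [Ro, Chapter 9]. Orthogonality, Cauchy–Schwarz and Parseval therefore give, for $B_1,B_2\subseteq J(\mathbb F_q)$ and $c\in J(\mathbb F_q)$,

$$\#\{(b_1,b_2,E):b_i\in B_i,\ b_1+b_2+[E-eP_0]=c\}=\frac{a_e|B_1||B_2|}{|J(\mathbb F_q)|}+O\Big(q^{e/2}\sqrt{|B_1||B_2|}\Big).\tag{3}$$

**Lemma 1.** *Let $\Gamma_1,\dots,\Gamma_l$ be irreducible curves in an abelian variety over $\mathbb K$, each of degree at most $\Delta$ for an ample line bundle $\mathcal H$. Suppose that $Z=\Gamma_1+\dots+\Gamma_l$ is a translate of an abelian subvariety of dimension $s$. If $U_i\subset\Gamma_i$ and $|U_i|\ge N\ge1$ for all $i$, then*
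$$|U_1+\dots+U_l|\ge\lfloor(N-1)/\Delta\rfloor^s.$$
*In particular, a sum of $g$ subsets of $X$ of size $N$ has $\gg N^g$ elements.*

*Proof.* Put $d=\lfloor(N-1)/\Delta\rfloor$ and assume $d\ge1$. Then $h^0(Z,\mathcal H^d)\ge d^s$. If the sumset had fewer than $d^s$ points, a nonzero section would vanish on it. A section with $N>d\Delta$ zeros on a translate of $\Gamma_i$ vanishes on that translate. Replacing the $U_i$ by the $\Gamma_i$ one at a time, we find that the section vanishes on $Z$, a contradiction. The last statement follows because $X^g\to J$ is surjective. ∎

Let $\Sigma_j(U)\subseteq J$ be the set of sums of $j$ distinct points of $U$, and put $\Sigma_j=\Sigma_j(A)$.

**Proposition 2.** *Let $C$ have defect at most $\delta\le g-2$, and suppose $g+1\le k\le n/2$.*

*(a) If $2j\le k+\delta$, then $|\Sigma_j|\ll q^\beta$.*

*(b) Let $h\ge1$ and $\eta>0$. If $k\ge4gh/\eta+2$ and $q$ is large, then $|h(A-A)|\le q^{\beta+\eta}$.*

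*Proof.* A divisor of degree at most $2g-2$ has at most $g$ independent sections. Both $C$ and $C^\perp$ have dimension greater than $g$, and $C^\perp$ is defined by a divisor of degree $n-\deg G+2g-2$ [St, §2.2]. Hence $2g-2<\deg G<n$, and so $\deg G=k+g-1$.

Put $e=g-1-\delta$. Then $G$ is not equivalent to a sum of $k+\delta$ distinct points of $A$ and an effective divisor of degree $e$. Otherwise there would be a nonzero codeword of weight at most $n-k-\delta$.

(a) We may assume that $n$, and hence $q$, is large. Choose uniformly at random two disjoint sets $A_1,A_2\subset A$ of size $\lfloor n/5\rfloor$. At least $k+\delta$ points remain. Fix $k+\delta-2j$ of them. For the corresponding $c$, the count (3) with $B_i=\Sigma_j(A_i)$ is zero. Thus, for every choice of $A_1,A_2$,
$$|\Sigma_j(A_1)|\,|\Sigma_j(A_2)|\ll q^{2g-e}=q^{2\beta}.\tag{4}$$

We now use induction on $j$, the case $j=0$ being trivial. Choose one representing $j$-subset for each element of $\Sigma_j$. If some point lies in at least $|\Sigma_j|/(2j)$ of these subsets, then $|\Sigma_j|\le2j|\Sigma_{j-1}|$ and we are done. Otherwise at least half of the ordered pairs of representing subsets are disjoint. Each disjoint pair is contained in $(A_1,A_2)$ with probability $\gg1$. Taking expectations in (4) gives $|\Sigma_j|^2\ll q^{2\beta}$.

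(b) Put $l=\lfloor2gh/\eta\rfloor+1$, so that $2l\le k$. Since $|\Sigma_l|\ll q^g$, some $j<l$ satisfies $|\Sigma_{j+1}|\ll q^{g/l}|\Sigma_j|$. Using representing subsets again,
$$|\Sigma_j+A|\le|\Sigma_{j+1}|+j|\Sigma_j|\ll q^{g/l}|\Sigma_j|.$$
The Plünnecke–Ruzsa inequality [Pe] states that $|B+A|\le\kappa|B|$, for a finite nonempty $B$, implies $|hA-hA|\le\kappa^{2h}|B|$. With (a) this gives $|h(A-A)|\ll q^{\beta+2gh/l}$, and $2gh/l<\eta$. ∎

*Proof of Theorem D.* We may assume that $q$ is large and $n\ge\sqrt q$. Let $U\subseteq A$ and $B\subseteq J(\mathbb F_q)$. With $e=1$, $B_1=B$, $B_2=-(B+U)$ and $c=0$, the count (3) is at least $|U||B|$. Hence
$$|B+U|\gg\min\{|U|q^{g-1},\ |U|^2|B|/q\}.$$
Take $j$ disjoint subsets of $A$ of size $\lfloor n/j\rfloor$. Apply Lemma 1 to the first $g$ of them and this inequality to the others. By Proposition 2(a),
$$q^\beta\gg\min\{nq^{g-1},\ n^g(n^2/q)^{j-g}\}.$$
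If the minimum is the first term, then $n\ll q^{(3+\delta-g)/2}\le\sqrt q$. Otherwise $n^{2j-g}\ll q^{(2j-g+1+\delta)/2}$. ∎

## 3. A lemma on polynomials

Call $S\in\mathbb K[u,y]$ *admissible* if it is irreducible and neither partial derivative is the zero polynomial. Equivalently, $S=0$ is an integral curve whose two coordinate projections are nonconstant and separable.

**Lemma 3.** *Let $D_1,D_2,T,\mu$ be positive integers with $2D_2<T$. Let $0\ne f\in\mathbb K[x,y]$ satisfy $\deg_xf\le D_1$ and $\deg_yf\le D_2$. Suppose that*
$$f\in\big((x-t)^T,(y-t)^\mu\big)$$
*for every $t$ in a finite set $\Omega\subset\mathbb K$. Then, with at most*
$$\frac{8D_1D_2}{T\mu}+\frac{2D_1}{T}+\frac{2D_2}{\mu}$$
*exceptions, every $t\in\Omega$ satisfies one of at most $2D_2/\mu$ equations $S(t^Q,t)=0$. In each equation $S$ is admissible, $Q>1$ is a power of $p$, and*
$$\deg_yS\le\frac{2D_2}{\mu},\qquad\deg_uS\le\frac{2D_1}{T},\qquad Q\deg_uS\le D_1,\qquad Q\ge\frac{T}{2D_2}.$$

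*Proof.* Put $T_1=\lceil T/2\rceil$ and $\mu_1=\lceil\mu/2\rceil$. For $0\le a<T_1$ and $0\le b<\mu_1$, let $f_{ab}$ be the Hasse derivative of $f$ of order $a$ in $x$ and $b$ in $y$. For $t\in\Omega$, all the $f_{ab}$ lie in the ideal $I_t=((x-t)^{T_1},(y-t)^{\mu_1})$. Let $H$ be their greatest common divisor.

The polynomial $f/H$ is coprime to a general linear combination of the $f_{ab}/H$. If $H(t,t)\ne0$, both lie in $I_t$, so their intersection multiplicity at $(t,t)$ is at least $T_1\mu_1$. By Bézout's theorem on $\mathbb P^1\times\mathbb P^1$, the number of such $t\in\Omega$ is at most $2D_1D_2/(T_1\mu_1)\le8D_1D_2/(T\mu)$.

A factor $x-t$ of $H$ has multiplicity at least $T_1$ in $f$, and a factor $y-t$ has multiplicity at least $\mu_1$. Such factors account for at most $2D_1/T+2D_2/\mu$ further values of $t$.

Now let $P$ be an irreducible factor of $H$ involving both variables, and let $m\le D_2$ be its multiplicity in $f$. Write $P=S(x^Q,y)$, where $Q$ is the largest possible power of $p$. Then $S$ is irreducible and $\partial_uS\ne0$. Over $\overline{\mathbb K(y)}$, every root $x$ of $P$ therefore has multiplicity exactly $mQ$ in $f$. Since $P$ divides $f_{a0}$ for all $a<T_1$, we get $mQ\ge T/2$. Thus $Q\ge T/(2D_2)>1$.

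It follows that $\partial_xP=0$. Since $P$ is not a $p$-th power, $\partial_yP\ne0$, so $S$ is admissible. The roots $y$ of $P$ over $\overline{\mathbb K(x)}$ are simple, and the same argument with the $f_{0b}$ gives $m\ge\mu/2$. The remaining bounds follow from $mQ\deg_uS\le D_1$ and $\sum_Pm\deg_yS\le D_2$. ∎

## 4. The inverse theorem

Fix a separable map $\pi:X\to\mathbb P^1$ over $\mathbb F_q$ of degree at most $2g+1$. For example, take a function whose only pole is $P_0$, of order $2g$ or $2g+1$, with the order chosen prime to $p$.

**Theorem 4.** *Fix $0<\eta<1/4$ and put $h=g\lceil1/\eta\rceil+g+1$. Let $U\subseteq X(\mathbb F_q)$ have large size $N$. Let $M$ be an integer with $2g\le M\le N^{1-2\eta}$, and suppose that*
$$|h(U-U)|<(4g)^{-g-1}N^gM^{g-1}.\tag{5}$$
*Then there are a power $Q>1$ of $p$ and an admissible $S$ such that $S(t^Q,t)=0$ for $\gg N^{1-\eta}$ values $t\in\pi(U)\cap\mathbb F_q$, and*
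$$\deg_yS\ll N^\eta,\qquad\deg_uS\ll M,\qquad Q\deg_uS\ll NM,\qquad Q\gg N^{1-\eta}/M.\tag{6}$$

*Proof.* We work over $\mathbb K$. Put
$$d=\Big\lfloor\frac{NM}{2g}\Big\rfloor,\qquad T=\Big\lfloor\frac N{8g}\Big\rfloor,\qquad\tau=\lceil N^\eta\rceil.$$
Suppose that no pair $(Q,S)$ as in the statement exists, the implied constants being those produced in Step 3. We construct a nonzero auxiliary section and show that it vanishes to an impossibly high order.

**Step 1: the auxiliary section.** Let $B=(h-1)(U-U)+U$, so $|B|\le|h(U-U)|$. Consider sections $F(z,x)$ of $\mathcal L^d\boxtimes\mathcal O(MP_0)$ on $J\times X$. They form a space of dimension $d^g(M+1-g)\ge d^gM/2$.

For each $b\in B$ we require the pullback $F(b+x-y,x)$ to $X\times X$ to vanish to order at least $M$ along the diagonal. On the diagonal the first argument is constant. So once the pullback vanishes to order $i$, its next coefficient is a section of $\mathcal O(MP_0+iK_X)$. For $i<M$ this bundle has at most $2gM$ independent sections. We therefore impose at most $2gM^2|B|$ linear conditions in all. By (5) and $d\ge NM/(4g)$, there is a solution $F\ne0$.

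Let $c\in(h-1)(U-U)$. Taking $b=c+a$ and $y=a$ shows that $F(c+x,x)$ vanishes to order at least $M$ at each $a\in U$. It is a section of a line bundle of degree $gd+M<NM$. Hence
$$F(c+x,x)\equiv0\qquad\text{for all }c\in(h-1)(U-U).\tag{7}$$

**Infinitesimal points.** To handle derivatives in every characteristic, we use points of $J$ with values in finite-dimensional local $\mathbb K$-algebras $R$. Points over different algebras are added over the tensor product. A *specialization* of a point is its image under an algebra homomorphism.

Call $w\in J(R)$ *null* if the section $F(w+x,x)$ on $X_R$ is zero. Call $w$ *$m$-null* if $w+c$ is null for every $c\in m(U-U)$. Both properties are preserved by specialization, and $(m+1)$-null implies $m$-null. By (7), the point $0$ is $(h-1)$-null.

We use three kinds of points.

- $\mathbf e_\mu$ is the tautological point of $J$ over $\mathcal O_{J,0}/\mathfrak m^\mu$.
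- $\mathbf s_\mu$ is the sum of $g$ independent copies of $\mathbf e_\mu$.
- For $y\in X(\mathbb K)$, $\mathbf v_{y,\mu}=\mathbf y-y$, where $\mathbf y$ is the tautological point of $X$ over $\mathcal O_{X,y}/\mathfrak m^\mu$.

If $\mathfrak m_R^\mu=0$, every point of $J(R)$ that reduces to $0$ is a specialization of $\mathbf e_\mu$. In particular:

(i) $\mathbf v_{y,\mu}$ is a specialization of $\mathbf e_\mu$, and $\mathbf s_\mu$ is a specialization of $\mathbf e_{g\mu}$.

Choose $y_1,\dots,y_g\in X(\mathbb K)$ imposing independent conditions on $H^0(X,K_X)$. The sum map $X^g\to J$ is étale at $(y_1,\dots,y_g)$. After a translation it identifies $\widehat{\mathcal O}_{J,0}$ with $\mathbb K[[t_1,\dots,t_g]]$, where $t_l$ is a parameter at $y_l$. Since $(t_1^\nu,\dots,t_g^\nu)\subseteq\mathfrak m^\nu$, we obtain:

(ii) $\mathbf e_\nu$ is a specialization of $\mathbf v_{y_1,\nu}+\dots+\mathbf v_{y_g,\nu}$.

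**Step 2.** *Let $w\in J(R)$, and suppose that $w-a$ is null for every $a\in U$. Then $F(w+x-y,x)$ vanishes to order at least $2T$ along the diagonal of $(X\times X)_R$.*

Suppose that it vanishes to order $i<2T$. As in Step 1, its next coefficient lies in $H^0(X,MP_0+iK_X)\otimes R$. For each $a\in U$ the section vanishes identically on $\{y=a\}$, so this coefficient vanishes at $a$. Since $M+(2g-2)i<N$, the coefficient is zero. Induction on $i$ proves the claim.

**Step 3.** *Let $1\le\mu\le gM$ and $\nu=g\tau\mu$. If $w\in J(R)$ and $w+\mathbf e_\mu$ is $(m+1)$-null, then $w+\mathbf v_{y_0,\nu}$ is $m$-null for every $y_0\in X(\mathbb K)$.*

Replacing $w$ by $w+c$ for $c\in m(U-U)$, we may assume $m=0$. Consider the section
$$\Psi(x,y,y')=F(w+y-y'+x,\ x)$$
on $(X^3)_R$. It suffices to show that $\Psi$ vanishes to order at least $\nu$ along $\{y=y'\}$, because we can then put $y'=y_0$.

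Suppose instead that its order is $i<\nu$, with leading coefficient $\Phi(x,y)\ne0$. On $\{y=y'\}$ the arguments of $F$ are $(w+x,x)$, which do not involve $y$. Thus $\Phi$ is a section of a line bundle on $(X\times X)_R$ of degree $gd+M<NM$ in $x$ and $(2g-2)i\ll\tau\mu$ in $y$.

Fix $a\in U$. Let $x,y,y'$ also denote the same local parameter at $a$ on the three factors. By (i), the point $w+a+\mathbf v_{a,\mu}-a'$ is null for every $a'\in U$. Step 2, applied to $w+a+\mathbf v_{a,\mu}$, gives
$$\Psi\in\big(y^\mu,(x-y')^{2T}\big)\subset R[[x,y,y']].$$
Expand $\Psi$ in the variables $x$, $y$ and $y'-y$. Every monomial is divisible by $y^\mu$ or has total degree at least $2T$. Since $\mu+\nu\ll\tau M\ll N^{1-\eta}$, we have $\mu+\nu\le T$. Taking the coefficient of $(y'-y)^i$, we obtain
$$\Phi\in(x^T,y^\mu)\quad\text{at }(a,a),\text{ for every }a\in U.\tag{8}$$

Next we remove $R$. Divide $R$ by an ideal that is maximal subject to $\Phi$ remaining nonzero. In the quotient, choose an element $\omega\ne0$ killed by the maximal ideal. Then $\Phi$ vanishes modulo $\omega$. Hence $\Phi=\omega\Phi_0$, where $\Phi_0$ is a nonzero section over $\mathbb K$ with the same degrees, and $\Phi_0$ also satisfies (8).

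Push the divisor of $\Phi_0$ forward under $\pi\times\pi$. We obtain the divisor of a polynomial $f\ne0$ with
$$\deg_xf\le D_1\ll NM,\qquad\deg_yf\le D_2\ll\tau\mu.$$
The pullback of $f$ is locally a multiple of $\Phi_0$. All but $O(1)$ points $a\in U$ have $t=\pi(a)\ne\infty$ with $\pi$ étale at $a$. At these points (8) gives $f\in((x-t)^T,(y-t)^\mu)$. This holds for $\gg N$ values $t\in\pi(U)\cap\mathbb F_q$.

Since $D_2\ll N^{1-\eta}$, Lemma 3 applies. Its exceptional set has size $\ll\tau M=o(N)$, and it gives $O(\tau)$ equations. One of them holds for $\gg N/\tau$ values of $t$, and it satisfies (6). This is a pair $(Q,S)$ as in the theorem, contrary to our assumption. Step 3 is proved.

**Step 4: iteration.** Suppose that $\mu\le gM$ and that $\mathbf s_\mu$ is $(m+g)$-null. Put $\nu=g\tau\mu$. Apply Step 3 $g$ times, replacing the $l$-th copy of $\mathbf e_\mu$ by $\mathbf v_{y_l,\nu}$ at the $l$-th application. We find that $\sum_l\mathbf v_{y_l,\nu}$ is $m$-null. By (ii), so is $\mathbf e_\nu$, and by (i), so is $\mathbf s_{\tau\mu}$.

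Start with $\mathbf s_1=0$, which is $(h-1)$-null. Since $\tau^{\lceil1/\eta\rceil}\ge N>gM$, at most $\lceil1/\eta\rceil$ rounds produce some $\mu>gM$ for which $\mathbf s_\mu$ is $g$-null. Its specialization $\mathbf e_\mu$ is then $g$-null too.

Choose $x_0\in X(\mathbb K)$ with $F(\cdot,x_0)\ne0$, and choose $a_0\in U$. The section
$$(x_1,\dots,x_g)\longmapsto F\Big(x_0+\sum_l(x_l-a_0),\ x_0\Big)$$
on $X^g$ is nonzero and has degree $gd$ in each variable. Because $\mathbf e_\mu$ is $g$-null, it has multiplicity at least $\mu>gM$ at every point of $U^g$.

On the other hand, for some $a_1\in U$ its order along $\{x_1=a_1\}$ is at most $gd/N$. Remove this zero, restrict to $\{x_1=a_1\}$, and repeat with $x_2,\dots,x_g$. We reach a point of $U^g$ at which the multiplicity is at most $g^2d/N\le gM/2$. This is a contradiction. ∎

## 5. Proofs of Theorems C and A

In both proofs we take $\eta=\varepsilon/5$, let $h$ be as in Theorem 4, and put $k_0=\lceil4gh/\eta\rceil+2=O(g^2/\varepsilon^2)$. Note that $h\ge4g$. By Proposition 2(b), for large $q$,
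$$|h(A-A)|\le q^{\beta+\eta}.\tag{9}$$

### Proof of Theorem C

Put $\theta_0=\beta/(2g-1)$, which is less than $1/2$. Suppose that $n>p^{\theta_0+\varepsilon}$.

Assume first that $\theta_0+\varepsilon\le1/2$. Take $U\subseteq A$ of size $N=\lceil p^{\theta_0+\varepsilon}\rceil$, and put $M=\lceil p^{\theta_0}\rceil$. For large $p$ we have $2g\le M\le N^{1-2\eta}$ and $N^gM^{g-1}\ge p^{\beta+g\varepsilon}$. So (9) implies (5). Theorem 4 gives $p\le Q\ll NM=o(p)$, a contradiction.

If $\theta_0+\varepsilon>1/2$ and $\varepsilon\le 2(1/2-\theta_0)$, apply the first case with $\varepsilon/2$ in place of $\varepsilon$. In the remaining case $\theta_0+\varepsilon>1/2+\varepsilon/2$, and the bound follows from Theorem D with $j=\lceil g/\varepsilon\rceil$. In all cases $k_0=O(g^2/\varepsilon^2)$. ∎

### Proof of Theorem A

Put
$$N=\lceil q^{\theta+\varepsilon}\rceil\le\sqrt q,\qquad M=\lceil q^{(3\theta-1)/2}\rceil.$$
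Since $2/5<\theta<1/2$, we have $0<(3\theta-1)/2<\theta/2$. The definition of $\theta$ gives
$$\beta=g\theta+(g-1)\frac{3\theta-1}{2}<\frac{3g-1}{2}\,\theta.\tag{10}$$
Hence $2g\le M\le N^{1-2\eta}$ and $N^gM^{g-1}\ge q^{\beta+g\varepsilon}$. By (9), Theorem 4 applies to every $U\subseteq A$ of size $N$. Fix such a $U$, let $(Q,S)$ be the resulting pair, and write $v=\deg_uS$ and $i=\deg_yS$.

**Step 1: $Q^2=q$.** Write $S^{(Q)}$ for the polynomial obtained by raising the coefficients of $S$ to the power $Q$. Put $\rho=\max\{Q^2/q,\ q/Q^2\}$, which is a power of $p$, and define
$$S_2(u,y)=\begin{cases}S^{(Q)}(y^\rho,u)&\text{if }Q^2\ge q,\\ S^{(q/Q)}(y,u^\rho)&\text{if }Q^2<q.\end{cases}$$
Suppose that $t\in\mathbb F_q$ and $S(t^Q,t)=0$. Raising this equation to the power $Q$ in the first case, or $q/Q$ in the second, gives $S_2(t^Q,t)=0$. Thus $S$ and $S_2$ have $\gg N^{1-\eta}$ common zeros.

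If they were coprime, Bézout's theorem would bound the number of common zeros by $v^2\rho+i^2$ in the first case and by $v^2+i^2\rho$ in the second. By (6) and $N^2\le q$, both quantities are
$$\ll qM^2N^{4\eta-2}\ll q^{3\theta}N^{4\eta-2}\le q^{-3\varepsilon}N^{1+4\eta}=o(N^{1-\eta}).$$
Therefore $S$ divides $S_2$.

The polynomial $S_2$ is irreducible. Indeed, its zero set is homeomorphic to that of $S$, so it is a constant times a power of an irreducible polynomial. It is also separable, of positive degree, in the variable that was not raised to the power $\rho$, so that power is the first.

Thus $S_2$ is a constant multiple of $S$. If $\rho>1$, one partial derivative of $S_2$ vanishes, which contradicts admissibility. So $\rho=1$. We conclude that $q=r^2$ with $r=Q$, and that $v=i\ll N^\eta$.

**Step 2: a correspondence.** Let $X',J',\pi'$ be the conjugates of $X,J,\pi$ under the $r$-th power map. Let $\sigma$ denote the $r$-power Frobenius maps $X\to X'$ and $J\to J'$. Then $\sigma$ is a homomorphism on $J$, and $\pi'(\sigma a)=\pi(a)^r$.

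Pull back the closure of $\{S=0\}$ under the map $(x,x')\mapsto(\pi'(x'),\pi(x))$. We get a curve in $X\times X'\subset J\times J'$ of degree $\ll N^\eta$ for the product polarization. It contains $\gg N^{1-\eta}$ points $(a,\sigma a)$ with $a\in U$. So some irreducible component $\Gamma_U$ contains $\gg N^{1-2\eta}$ of these points. Both projections of $\Gamma_U$ are nonconstant and separable, because $S$ is admissible and $\pi,\pi'$ are separable.

**Step 3: $\Gamma_U$ is the graph of an isomorphism and does not depend on $U$.** Let $\Gamma$ and $\Gamma^*$ come from two $N$-subsets of $A$, which may coincide. Let $Z\subseteq J\times J'$ be the abelian subvariety generated by $\Gamma-\Gamma$ and $\Gamma^*-\Gamma^*$. The dimensions of the iterated sums of $\Gamma+\Gamma^*$ increase strictly until they reach $\dim Z$. Hence the sum of $2g$ copies of each curve is a translate of $Z$.

The map $z\mapsto(z,\sigma z)$ is an injective homomorphism. Lemma 1 and (9) therefore give
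$$q^{\beta+\eta}\ge|(4g)A|\gg\big(N^{1-3\eta}\big)^{\dim Z}\ge q^{(\theta+\varepsilon/2)\dim Z}.$$
By (10), this forces $\dim Z<(3g-1)/2$.

The quotient map by $Z$ is constant on $\Gamma$ and on $\Gamma^*$. Its two values are torsion points, since $\mathbb K=\overline{\mathbb F}_q$. Dividing also by the finite group they generate, we obtain a surjective homomorphism
$$J\times J'\to J_*,\qquad(z,z')\mapsto\alpha(z)-\alpha'(z'),$$
which vanishes on $\Gamma\cup\Gamma^*$. Here $g_*=\dim J_*>(g+1)/2$.

We have $\alpha(X)=\alpha'(X')$, and this curve generates $J_*$. Its normalization therefore has genus at least $g_*$. If $s$ is the separable degree of $X\to\alpha(X)$, the Riemann–Hurwitz formula gives
$$g-1\ge s(g_*-1)>s(g-1)/2.$$
So $s=1$, and the same holds for $X'$.

Thus the set $\{(x,x'):\alpha(x)=\alpha'(x')\}$ has exactly one point above a general $x$, and exactly one above a general $x'$. It contains $\Gamma$ and $\Gamma^*$, so $\Gamma=\Gamma^*$. The projections of $\Gamma$ are separable and generically injective. They are therefore birational, and hence isomorphisms.

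**Step 4: descent.** Write $\Gamma=\{(\psi x',x'):x'\in X'\}$ for an isomorphism $\psi:X'\to X$. Let $\psi^{(r)}:X\to X'$ be its conjugate. If $a\in A$ and $(a,\sigma a)\in\Gamma$, then
$$a=\psi\sigma\psi\sigma(a)=\psi\psi^{(r)}(a).$$
A nontrivial automorphism of $X$ has at most $2g+2$ fixed points, so $\psi\psi^{(r)}=\mathrm{id}$. Conjugating this identity gives $\psi^{(q)}=\psi$. Thus $\psi$ is a Galois descent datum for $\mathbb F_q/\mathbb F_r$. It defines a model $X_0/\mathbb F_r$ with
$$X_0(\mathbb F_r)=\{x:(x,\sigma x)\in\Gamma\}.$$
By Steps 2 and 3, every $N$-subset of $A$ meets $X_0(\mathbb F_r)$. Hence $|A\setminus X_0(\mathbb F_r)|\le N-1<q^{\theta+\varepsilon}$. ∎

## 6. Proof of Theorem B

Let $X_0/\mathbb F_r$ be a curve of genus $g$, with $r$ large. Put $q=r^2$, write $X$ for the base change of $X_0$, and take $P_0\in X_0(\mathbb F_r)$. A bar denotes the action of the $r$-power Frobenius automorphism of $\mathbb K$ on points, divisors and divisor classes. By Lang's theorem, $z\mapsto\bar z-z$ is surjective on $J(\mathbb K)$.

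Call $\xi\in J(\mathbb K)$ *missed* if $\bar\xi=-\xi$ and no effective class $z$ of degree $g-1$ satisfies $\bar z-z=\xi$. When $\bar\xi=-\xi$, every solution of $\bar z-z=\xi$ is $\mathbb F_q$-rational. If such a class is effective, it contains an effective $\mathbb F_q$-rational divisor.

If $X$ is hyperelliptic, $\iota$ denotes its involution, and a *fibre* is a divisor $P+\iota P$. We use two standard facts about such curves. An effective divisor of degree at most $g$ with $h^0\ge2$ contains a fibre. For $m\le g$, an effective divisor equivalent to a sum of $m$ fibres is itself a sum of $m$ fibres.

We also use the following theorem, whose proof relies on the classification of finite simple groups. A projective curve is *strange* if the tangent lines at its smooth points all pass through one point.

> **Theorem (Kadets [Ka, Theorem 1.4]).** Let $Y\subset\mathbb P^m$, with $m\ge4$, be an integral nondegenerate curve of degree $d$ over an algebraically closed field. If $Y$ is not strange, then the monodromy group of its general hyperplane section contains the alternating group on $d$ letters.

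**Lemma 5.** *Let $g\ge6$ and let $r$ be large. Then $\xi$ is missed if and only if $X$ is hyperelliptic and*
$$\xi=[P'-P],\qquad\bar P=\iota P,\quad\bar P'=\iota P',\quad P'\notin\{P,\iota P\}.\tag{11}$$

In odd characteristic the "if" part is due to Hu and Ma [HM, Proposition 14]. The proof we give for that part works for every $g\ge2$ and in every characteristic.

*Proof of "if".* Clearly $\bar\xi=-\xi$. Suppose that $\xi$ is not missed. Take an effective $\mathbb F_q$-rational divisor $E$ of least degree with
$$\bar E+P\sim E+P'.$$
Then $\deg E\le g-1$. By minimality, $E$ and $\bar E$ have no common point and contain no fibre.

If the two divisors displayed are equal, then $P\le E$, so $\bar P\le\bar E$. This forces $\bar P=P'$, which (11) excludes. So they are distinct, and each contains a fibre. Hence $\iota P'\le E$ and $\iota P\le\bar E$, and we can write $E=P+\iota P'+E_1$ with $E_1\ge0$. Then
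$$\xi=[\bar E-E]=2\xi+[\bar E_1-E_1].$$
So $\bar E_1$ is a solution of smaller degree, a contradiction.

*Proof of "only if".* Let $\xi$ be missed. Taking $z=(g-1)P_0$ shows that $\xi\ne0$. The linear system $|K_X-\xi|$ therefore has dimension $g-2$. There are three cases.

*Case 1: the system has a base point $P$.* By Riemann–Roch, $\xi=[P'-P]$ for some $P'\ne P$. The relation $\bar\xi=-\xi$ gives $P+\bar P\sim P'+\bar P'$. If these divisors are equal, then $P'=\bar P$, and $z=P+(g-2)P_0$ shows that $\xi$ is not missed. So they are distinct members of a pencil of degree two. Thus $X$ is hyperelliptic and (11) holds.

*Case 2: the system has no base point and its map is not birational.* The image in $\mathbb P^{g-2}$ has degree at least $g-2$, so the map has degree $2$. Let $f:X\to Y$ be the induced double cover of the normalized image. Then $K_X-\xi=f^*\mathcal N$, where $\deg\mathcal N=g-1$ and $h^0(\mathcal N)\ge g-1$. By Clifford's theorem $\mathcal N$ is nonspecial, so Riemann–Roch shows that $Y$ has genus at most $1$. Genus $0$ would give $f^*\mathcal N=K_X$ and $\xi=0$. So $Y$ has genus $1$.

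The canonical bundle of a double cover is a pullback, since $\omega_{X/Y}=f^*(\det f_*\mathcal O_X)^{-1}$. Hence $\xi=f^*\zeta$ for some $\zeta\in\mathrm{Pic}^0(Y)$. By the Castelnuovo–Severi inequality [St, §3.11], a curve with two different degree-two quotients of genus $1$ has genus at most $5$. So $f$ is unique, and it descends to $\mathbb F_r$. By Lang's theorem there is $y\in Y(\mathbb K)$ with $[\bar y-y]=\zeta$. Then $z=f^*y+(g-3)P_0$ shows that $\xi$ is not missed. This case does not occur.

*Case 3: the system has no base point and its map is birational.* The image is not strange. Otherwise, projection from the common point of the tangents would be inseparable. It would give a linear system of dimension $g-3$ and degree at most $(2g-2)/p\le g-1$ on a Frobenius twist of $X$. Clifford's theorem would then force $g\le5$.

By Kadets's theorem, the monodromy group is transitive on the $(g-1)$-subsets of a general member of $|K_X-\xi|$. Consider
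$$I=\{(E,E'):E,E'\ge0,\ \deg E=\deg E'=g-1,\ E+E'\in|K_X-\xi|\}.$$
Addition of effective divisors is a finite flat map of symmetric powers, so every component of $I$ dominates $|K_X-\xi|$. By the transitivity, $I$ is irreducible. By Riemann–Roch, its image under $(E,E')\mapsto[E]$ is
$$V=\{z\in\mathrm{Pic}^{g-1}(X):z\text{ and }z+\xi\text{ are effective}\}.$$
So $V$ is irreducible. It is stable under $z\mapsto\bar z-\xi=\overline{z+\xi}$.

Choose a class $z_0$ of degree $g-1$ with $\bar z_0-z_0=\xi$. Then $V-z_0\subset J$ is geometrically irreducible and defined over $\mathbb F_r$. It is the intersection of two translates of the theta divisor. So its degree in the embedding $J\subset\mathbb P^{3^g-1}$ given by $\mathcal L^3$ is bounded in terms of $g$. By the Lang–Weil estimate [LW], it has $r^{g-2}+O(r^{g-5/2})>0$ points over $\mathbb F_r$. Any such point gives $z\in V$ with $\bar z-z=\xi$. This case does not occur either. ∎

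### The upper bound

Let $C$ be an MDS code as in Theorem B. By duality we may assume $k\le n/2$. For $g\ge6$ and $\delta=0$ we have $\theta\le4/9$, so Theorem A applies with $\varepsilon=1/20$ and $k_0=O(g^2)$. For nonsquare $q$ it gives $n<\sqrt q$.

Now let $q=r^2$. A hyperelliptic curve and its quadratic twist have $2r+2$ rational points together, so $N_g^{\rm hyp}(r)\ge r+1$. We may therefore assume $n\ge r$. Theorem A gives a model $X_0$. Put $A_0=A\cap X_0(\mathbb F_r)$. The numbers $n$, $|A_0|$ and $|X_0(\mathbb F_r)|$ are all $r+o(r)$.

**Claim.** *For $2g+1\le m\le n/2$, every $\mathbb F_r$-rational class of degree $m$ contains a sum of $m$ distinct points of $A_0$.*

Let $H$ be the group of $\mathbb F_r$-points of the Jacobian of $X_0$. By Weil's bound, every nontrivial character of $H$ has sum $o(r)$ over $A_0$. Form $A^*\subseteq A_0$ by keeping each point independently with probability $1/10$. By Hoeffding's inequality, a given character sum over $A^*$ deviates from its mean by more than $r^{2/3}$ with probability $O(\exp(-cr^{1/3}))$, for some $c>0$. There are $O(r^g)$ characters. So we can choose $A^*$ with $|A^*|\sim r/10$ and with all nontrivial character sums $o(r)$.

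Choose $2g$ disjoint subsets of $A_0\setminus A^*$, each of size $\lfloor r/(20g)\rfloor$. Let $B_1$ be the sum of the first $g$ and $B_2$ the sum of the last $g$. By Lemma 1, $|B_1|,|B_2|\gg|H|$. As in (3), every element of $H$ has
$$\frac{|A^*||B_1||B_2|}{|H|}+o\Big(r\sqrt{|B_1||B_2|}\Big)>0$$
representations in $A^*+B_1+B_2$. About $0.8r$ points of $A_0$ are still unused. Adding $m-2g-1$ of them proves the claim.

Put $\xi=[\bar G-G]$. Suppose that an effective class $z$ of degree $g-1$ satisfied $\bar z-z=\xi$. Then $[G]-z$ would be an $\mathbb F_r$-rational class of degree $k$. By the claim, some nonzero codeword would have $k$ zeros, which is impossible for an MDS code. So $\xi$ is missed. By Lemma 5, $X$ is hyperelliptic and $\xi=[P'-P]$ as in (11).

Let $a\in A\setminus A_0$. The same argument, with $G-a$ and $m=k-1$, shows that $\xi+[a-\bar a]$ is missed. So it equals $[R'-R]$ for another pair $R,R'$ as in (11). The divisor
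$$a+\iota\bar a+P'+\iota P+R+\iota R'$$
is then equivalent to a sum of three fibres. Hence it is a sum of three fibres.

Since $\bar a\ne a$, the term $a$ is not paired with $\iota\bar a$. It is therefore paired with one of the last four points. Each of those points $x$ satisfies $\bar x=\iota x$, so $\bar a=\iota a\ne a$. The first two terms are thus both equal to $a$, and two of the last four terms equal $\iota a$. As $R\ne\iota R'$, one of $P'$ and $\iota P$ equals $\iota a$.

Hence $A\setminus A_0\subseteq\{P,\iota P'\}$, and
$$n\le|X_0(\mathbb F_r)|+2\le N_g^{\rm hyp}(r)+2\le r+2g\sqrt r+3.$$

### The lower bound

Let $X_0/\mathbb F_r$ be hyperelliptic of genus $g$ with $N_g^{\rm hyp}(r)$ rational points. The points $x$ with $\bar x=\iota x$ are the rational points of the quadratic twist. For large $r$ we can therefore choose non-Weierstrass points $P,P'$ as in (11). They lie in $X(\mathbb F_q)\setminus X_0(\mathbb F_r)$. Put
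$$A=X_0(\mathbb F_r)\cup\{P,\iota P'\},\qquad n=N_g^{\rm hyp}(r)+2.$$

Let $g\le k\le n-g$. By Lang's theorem and weak approximation, there is an $\mathbb F_q$-rational divisor $G$ of degree $k+g-1$, with support disjoint from $A$, such that $\bar G-G\sim P'-P$. Since $2g-2<\deg G<n$, the code has dimension $k$.

Let $B$ be a sum of $k$ distinct points of $A$, and put $z=[G-B]$. According to which of $P$ and $\iota P'$ occur in $B$, the class $\bar z-z$ is one of
$$[P'-P],\qquad[P'-\iota P],\qquad[\iota P'-P],\qquad[\iota P'-\iota P].$$
All four are missed, by Lemma 5. So $z$ is not effective, and $L(G-B)=0$. Thus no nonzero codeword has $k$ zeros, and the code is MDS. This construction works for every $g\ge2$.

Finally, let $s$ be an odd prime with $s\equiv-1\pmod{2g+1}$, and put $r=s^2$. The hyperelliptic curve $y^2=1-x^{2g+1}$ is covered by the Hermitian curve $u^{s+1}+v^{s+1}=1$. It is therefore maximal over $\mathbb F_r$, and $N_g^{\rm hyp}(r)=r+1+2g\sqrt r$. So the length $\sqrt q+2gq^{1/4}+3$ is attained for $q=s^4$ whenever $s$ is large. ∎
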